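\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{crl}[thrm]{Corollary}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exam}[thrm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcF}{\mathcal{F}}
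\newcommand{\msA}{\mathsf{A}}
\newcommand{\msB}{\mathsf{B}}
\newcommand{\msG}{\mathsf{G}}
\newcommand{\msH}{\mathsf{H}}
\newcommand{\msK}{\mathsf{K}}
\newcommand{\msL}{\mathsf{L}}
\newcommand{\msU}{\mathsf{U}}
\newcommand{\mss}{\mathsf{s}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\veps}{\varepsilon}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[Quench action from twisted Yangians]{The quench action of Heisenberg and Sutherland chains\\ from open spin chains with twisted Yangian symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the quench action formula for the $\gl_N$-invariant spin chain prepared in an integrable product of two-site states. For all real values of its parameters, the scaled generating function of the energy and the higher local charges is given by the unique bounded solution of a system of thermodynamic Bethe ansatz equations, and it equals the maximum of the quench action. This covers every two-site state of the Heisenberg chain, including the N\'eel and dimer states, and every symmetric or antisymmetric two-site state for $N\ge3$. The proof trades the periodic chain for an open chain with twisted Yangian symmetry. It uses no string hypothesis, completeness theorem or overlap formula.
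\end{abstract}

\maketitle

\section{Introduction}

In a quantum quench a spin chain is prepared in a simple state $\Psi$ that is not an eigenvector of its Hamiltonian. The distribution of the conserved charges $H_r$ in this state is encoded in the generating function $\Psi^\dagger\exp(\sum_r w_rH_r)\Psi$. For the energy alone this is the Loschmidt amplitude at imaginary time. When the chain is integrable, the growth rate of this function with the length of the chain is predicted by the quench action method of Caux and Essler \cite{CE}. One expands $\Psi$ in Bethe vectors, inserts an overlap formula such as that of \cite{BDWC}, arranges the Bethe roots in strings, and replaces the sum by a saddle point. The resulting integral equations were obtained for the N\'eel and dimer states of the Heisenberg chain in \cite{BWF,PMW,WDB}, and for the $\gl_3$-invariant chain in \cite{PVCP1}. They underlie much of what is known about these models out of equilibrium, but their derivation is heuristic.

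In this paper we prove the prediction for the Heisenberg chain and for its $\gl_N$-invariant generalization, the Sutherland chain. The state $\Psi$ is a product of copies of a two-site vector, which is arbitrary for $N=2$ and symmetric or antisymmetric for $N\ge3$. The parameters $w_r$ may have any size and either sign.

The closest earlier work is that of Pozsgay \cite{Po}, of Piroli, Pozsgay and Vernier \cite{PPV1,PPV2} and, for $N=3$, of Piroli, Vernier, Calabrese and Pozsgay \cite{PVCP2}. These authors express the amplitude through the transfer matrix of an open chain, and convert the fusion relations of that matrix into integral equations in the manner of \cite{KP,KNS}. The argument assumes that the dominant eigenvalue can be identified, that its fused companions have no unexpected zeros in a strip, and that the Trotter and thermodynamic limits commute. The analogous steps for the thermal XXZ chain were justified at high temperature by G\"ohmann, Goomanee, Kozlowski and Suzuki \cite{GGKS}. For a quench we know of no proof in an interacting spin chain, even for small parameters.

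Our fusion step uses a device of Gerrard, MacKay and Regelskis \cite{GMR}, who used it to reduce an open chain with twisted Yangian symmetry to a periodic one. They read a matrix solving the twisted reflection equation as a vector in two auxiliary spaces. Products of such vectors, dressed with $R$-matrices, obey an exchange relation, and the auxiliary spaces become the sites of a periodic chain, paired with mirror-image spectral parameters. We go in the opposite direction. The physical sites are the mirror pairs, the initial state is the product vector, and the exchange relation yields the $T$-system of the open chain for every $N$. Boundary fusion is known in several forms \cite{MN,NO,PVCP2,Zh}. We need it with exact normalizations, because suitably normalized the $T$-system becomes a convex combination. The logarithm of the modulus of \emph{every} eigenvalue is then a subsolution of the integral equations, so a maximum principle bounds the whole spectrum. Analytic continuation shows that the bound is attained. The main results are Theorems \ref{T:main} and \ref{T:QA}; a large deviation principle follows in Corollary \ref{C:LDP}.

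Section 2 introduces the chain and the initial states, and collects what we need about degenerate affine Hecke algebras. Section 3 derives the $T$-system, locates the zeros of its scalar solution, and normalizes it. Section 4 determines the dominant eigenvalue and gives the main results, with examples. Appendix A treats the integral equations and is independent of the rest of the paper.

\section{Definitions and preliminaries}

\subsection{Notation}

Fix $N\ge2$ and let $V=\C^N$, with orthonormal basis $v_1,\dots,v_N$. We write $X^t$ for the ordinary transpose of a matrix and $X^\dagger$ for its adjoint. Let $P$ be the flip of $V\ot V$. Put $\omega=\sum_iv_i\ot v_i$ and $Q=P^{t_1}=P^{t_2}=\omega\,\omega^t$. We use the normalized $R$-matrices
\[
R(u)=\frac{u-P}{u-1},\qquad R^t(u)=\frac{u-Q}{u-1},\qquad \check R(u)=PR(u).
\]
They satisfy $R(0)=P$, $R(u)R(-u)=1$ and $R(u)^\dagger=R(\bar u)$. A \emph{monodromy matrix} on a finite-dimensional space $\mcM$ is a rational function $T(u)$ with values in $\End V\ot\End\mcM$ such that
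\begin{equation}\label{RTT}
R_{12}(u-v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R_{12}(u-v).
\end{equation}
If $T(u)$ is a monodromy matrix then so is $T^t(-u)$, the transpose being taken in $V$. Further examples are $R(u-\theta)$, $R^t(\theta-u)$, and products of monodromy matrices on different tensor factors.

Products are ordered from left to right, starting at the lower limit. We write $f^\pm(u)=f(u\pm\half)$. The open strip $|\re u|<\half$ is denoted by $\bbS$ and its closure by $\overline\bbS$.

\subsection{The periodic chain}

For $L\ge2$ the transfer matrix on $V^{\ot L}$ is
\[
\msU(\theta)=\tr_0 R_{10}(-\theta)\cdots R_{L0}(-\theta).
\]
By the Yang--Baxter equation these operators commute with each other and with their adjoints, so they have a common orthonormal eigenbasis. The operator $\msU(0)$ is a cyclic shift. The \emph{local charges} $H_r$ are defined by
\begin{equation}\label{charges}
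\msU(\theta)=\msU(0)\exp\Big(\sum_{r\ge1}J_r\theta^r\Big),\qquad H_r=J_r\ \ (r\text{ odd}),\qquad H_r=\ii J_r\ \ (r\text{ even}).
\end{equation}
The first of them is the Hamiltonian $H_1=\sum_{j\in\Z/L\Z}(P_{j,j+1}-1)$.

\begin{lemma}\label{L:charges}
There are $\theta_0\in(0,\frac14]$ and $C$, depending only on $N$, such that \eqref{charges} holds for $|\theta|<\theta_0$ and $\|J_r\|\le CL\,\theta_0^{-r}$. The charge $H_r$ is self-adjoint if $L>r$.
\end{lemma}

\begin{proof}
We have $\msU(\theta)\,\msU(-\bar\theta)^\dagger=\tr_{00'}\prod_{j=1}^LR_{j0}(-\theta)R^t_{j0'}(\theta)$. Each factor of this product fixes $\omega\in V_0\ot V_{0'}$. At $\theta=0$ it equals $Q_{00'}P_{j0}$, so the operator it induces on the quotient by $\C\omega$ is $O(\theta)$. Hence, for $|\theta|\le\frac14$,
\begin{equation}\label{inversion}
\big\|\msU(\theta)\,\msU(-\bar\theta)^\dagger-1\big\|\le N^2(C_1|\theta|)^L
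\end{equation}
with $C_1$ independent of $L$. Choose $\theta_0$ with $NC_1\theta_0<1$. On the disc $|\theta|\le\theta_0$ each eigenvalue of $\msU(\theta)$ is then holomorphic, has no zeros, and is bounded by $N(5/3)^L$. Its modulus at $0$ is $1$. The Borel--Carath\'eodory inequality gives the bound on $J_r$. Taking logarithms in \eqref{inversion} gives $J_r+(-1)^rJ_r^\dagger=0$ for $r<L$.
\end{proof}

\subsection{Initial states and the twisted Yangian}

From now on $L$ is even. The initial state is $\Psi_L=\psi^{\ot L/2}$, where $\psi=\sum_{i,j}K_{ij}\,v_i\ot v_j$ is a unit vector. Let $K_+$ and $K_-$ be the symmetric and antisymmetric parts of the matrix $K$. We assume that one of the following holds:
\begin{itemize}
\item[(O)] $K=K_+$ is invertible;
\item[(Sp)] $K=K_-$ is invertible;
\item[(H)] $N=2$, and $K_+$ and $K_-$ are both nonzero.
\end{itemize}
A symmetric or antisymmetric $K$ of rank $N'$, with $2\le N'<N$, reduces to (O) or (Sp) on a subspace of $V$ of dimension $N'$. If $\psi=v\ot v$, then $H_r\Psi_L=0$ for $L>r$. So these cases account for all the states mentioned in the Introduction.

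Put $K(u)=K$ in cases (O) and (Sp), and $K(u)=(1+2u)K_++K_-$ in case (H). Let $\psi(u)$ be the vector with matrix $K(u)$. The twisted reflection equation holds:
\begin{equation}\label{RE}
R_{12}(u-v)\,K_1(u)\,R^t_{12}(-u-v)\,K_2(v)=K_2(v)\,R^t_{12}(-u-v)\,K_1(u)\,R_{12}(u-v).
\end{equation}
In the first two cases this follows from $K_1Q=\pm K_2Q$ and $QK_1=\pm QK_2$. In case (H) with $K_+=1$ it is the evaluation homomorphism of the twisted Yangian $Y^+(\gl_2)$, composed with a character of $\mathfrak{so}_2$; see \cite[Chapter 2]{Mo}. The general case follows, since \eqref{RE} is preserved by limits and by $K\mapsto gKg^t$. For any monodromy matrix, $T(u)K(u)T^t(-u)$ therefore defines, up to a scalar factor, a representation of the twisted Yangian $Y^\pm(\gl_N)$.

\subsection{Degenerate affine Hecke algebras}

The algebra $\msH_k$ is generated by the symmetric group $\mfS_k$, with simple transpositions $s_i$, and by commuting elements $y_1,\dots,y_k$. The relations are $y_{i+1}=s_iy_is_i+s_i$ and $s_iy_j=y_js_i$ for $j\ne i,i+1$. Symmetric polynomials in the $y_i$ are central. We use finite-dimensional right modules. The induction product $\circ$ makes the sum of their Grothendieck groups a commutative ring \cite[Chapter 5]{Kl}.

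Take a rectangle with $a$ rows and $m$ columns, and number its $k=am$ boxes row by row. Let $c_i$ be the content of box $i$, and let $\mathsf j_i=\sum_{l<i}(l\ i)$ be the Jucys--Murphy elements. Let $\Pi\in\C\mfS_k$ be the primitive idempotent with $\Pi\,\mathsf j_i=\mathsf j_i\,\Pi=c_i\Pi$. Put
\[
\delta=\tfrac{m-a}2,\qquad u_i=u+c_i-\delta,\qquad \bm u=(u_1,\dots,u_k).
\]
The \emph{rectangular module} $E^{(a)}_m(u)$ is $\Pi\,\C\mfS_k$, with $y_i$ acting as $u-\delta+\mathsf j_i$. The space $W=\Pi V^{\ot k}$ is the irreducible $\gl_N$-module of highest weight $(m^a)$ if $a\le N$, and is zero otherwise. In the Grothendieck ring one has \cite{Ch,Su}
\begin{equation}\label{JT}
[E^{(a)}_m(u)]=\det\Big(\big[E^{(1)}_{m+i-j}\big(u+\tfrac{a+1-i-j}2\big)\big]\Big)_{i,j=1}^a
=\det\Big(\big[E^{(a+i-j)}_1\big(u+\tfrac{m+1-i-j}2\big)\big]\Big)_{i,j=1}^m ,
\end{equation}
where an empty rectangle stands for $1$ and one with a negative side for $0$. The two formulas are exchanged by the automorphism $s_i\mapsto-s_i$, $y_i\mapsto-y_i$.

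\begin{defn}
A rational function $X(\bm y)$ of $\bm y=(y_1,\dots,y_k)$, with values in $\End V^{\ot k}\ot\End\mcM$, is \emph{admissible} if for all $i$
\[
\check R_{i,i+1}(y_i-y_{i+1})\,X(\bm y)=X(\sigma_i\bm y)\,\check R_{i,i+1}(y_i-y_{i+1}).
\]
Here $\sigma_i$ exchanges $y_i$ and $y_{i+1}$.
\end{defn}

Products and inverses of admissible functions are admissible. So is $X^\star(\bm y)=X(-\bar{\bm y})^\dagger$ when $\mcM=\C$, and so is $T_1(y_1)\cdots T_k(y_k)$ for any monodromy matrix $T$. The next lemma is a form of Drinfeld's functor \cite{Dr}. Whenever we apply it, the weights of the modules lie in $u+\half\Z$ or $v+\half\Z$ with $u$ and $v$ generic, which ensures the regularity assumption.

\begin{lemma}\label{L:functor}
Let $X$ be admissible, and regular at all permutations of the weights of an $\msH_k$-module $E$. Then $X$ induces an operator $X_E$ on $(E\ot_{\mfS_k}V^{\ot k})\ot\mcM$. The map $X\mapsto X_E$ is multiplicative, and the partial trace $\tr X_E\in\End\mcM$ is additive in $E$.

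Suppose $E$ is an induction product of rectangular modules. Let $\Pi$ be the tensor product of their idempotents, and $\bm u$ the concatenation of their weights. Then $E\ot_{\mfS_k}V^{\ot k}=\Pi V^{\ot k}$ and
\begin{equation}\label{triangular}
X_E\,\Pi=\Pi\,X(\bm u)=\Pi\,X(\bm u)\,\Pi .
\end{equation}
\end{lemma}

\begin{proof}
The left module $\msH_k\ot_{\mfS_k}V^{\ot k}$ is $V^{\ot k}[\bm y]$, with $s_i$ acting as $P_{i,i+1}\sigma_i-(y_i-y_{i+1})^{-1}(1-\sigma_i)$. On this module
\[
1+(y_i-y_{i+1})\,s_i=\sigma_i\big(1-(y_i-y_{i+1})P_{i,i+1}\big),
\]
so a polynomial admissible function commutes with $\msH_k$. It therefore acts on $E\ot_{\msH_k}V^{\ot k}[\bm y]=E\ot_{\mfS_k}V^{\ot k}$, which is an exact functor of $E$. A rational $X$ is a polynomial one divided by a symmetric polynomial that acts invertibly on $E$. Finally, a product of rectangular modules is $\Pi\,\C\mfS_k$ as an $\mfS_k$-module, and $y_i$ acts on its generator $\Pi$ by the scalar $u_i$. This gives \eqref{triangular}.
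\end{proof}

For a single rectangle with $1\le a\le N$ we write $X_W(u)$ in place of $X_E$. Let $V_0$ be a further copy of $V$. The operator $\Gamma=\sum_iP_{i0}-\delta$ on $W\ot V_0$ is self-adjoint. Its eigenvalues are $\pm\kappa$, where $\kappa=\frac{m+a}2$, because the addable boxes have contents $m$ and $-a$. If $a=N$ then $\Gamma=\kappa$. Put
\begin{equation}\label{lax}
\mcL(v)=\frac{v+\Gamma}{v+\kappa},\qquad b_m(v)=\frac{v-m/2}{v+m/2},\qquad f^{(a)}_m(v)=\prod_{r=2}^ab_m\big(v+\tfrac a2+1-r\big),
\end{equation}
with $f^{(0)}_m=f^{(1)}_m=1$. Note that $\mcL(v)\mcL(-v)=1$.

\begin{lemma}\label{L:rect}
If $X$ is admissible and $\mcM=\C$, then $(X^\star)_W(u)=X_W(-\bar u)^\dagger$. Moreover,
\begin{align*}
\big[R_{10}(y_1-\theta)\cdots R_{k0}(y_k-\theta)\big]_W(u)&=f^{(a)}_m(u-\theta)^{-1}\,\mcL(\theta-u),\\
\big[R^t_{10}(\theta-y_1)\cdots R^t_{k0}(\theta-y_k)\big]_W(u)&=f^{(a)}_m(u-\theta)\,\mcL(u-\theta)^{t_0}.
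\end{align*}
\end{lemma}

\begin{proof}
Let $w_0$ be the longest permutation. In the representation of $\mfS_k$ given by the rectangle, $\sum_{l\ne i}(l\ i)$ is conjugate to $\mathsf j_k$, which acts as the scalar $2\delta$. So $w_0\,\mathsf j_i\,w_0$ acts as $2\delta-\mathsf j_{k+1-i}$. Since $c_{k+1-i}=2\delta-c_i$, it follows that $w_0\Pi w_0=\Pi$, and hence $w_0\Pi=\pm\Pi$.

Let $\Phi(\bm y)=\prod_{i<j}(1-P_{ij}/(y_i-y_j))$, in lexicographic order. Admissibility gives
\[
w_0\Phi(\bm y)\,X(\bm y)=X(y_k,\dots,y_1)\,w_0\Phi(\bm y).
\]
By the fusion procedure \cite[Section 6.4]{Mo}, the consecutive evaluations $y_1=u_1,\dots,y_k=u_k$ turn $\Phi$ into a nonzero multiple of $\Pi$. Hence $\Pi X(\bm u)\Pi=\Pi X(u_k,\dots,u_1)\Pi$. Now $-\bar{\bm u}$ is the reversed weight of $E^{(a)}_m(-\bar u)$, and $\Pi^\dagger=\Pi$. This proves the first claim.

For any standard tableau, induction on the number of boxes, using $P_{k0}P_{i0}=P_{ik}P_{k0}$, gives
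\[
\Pi\Big(1-\frac{P_{k0}}{z-c_k}\Big)\cdots\Big(1-\frac{P_{10}}{z-c_1}\Big)=\Pi\Big(1-\frac1z\sum_iP_{i0}\Big).
\]
Take $z=\theta-u+\delta$ and restore the scalar factors of $R$, which telescope along the rows. We obtain
\[
\big[R_{k0}(\theta-y_k)\cdots R_{10}(\theta-y_1)\big]_W(u)=f^{(a)}_m(u-\theta)\,\mcL(u-\theta).
\]
The two formulas are the inverse of this identity and its transpose in $V_0$.
\end{proof}

\section{Exchange identities}

We now build the fused transfer matrices of the open chain. Up to Section \ref{sec:norm}, $T(u)$ is an arbitrary monodromy matrix.

\subsection{The boundary vector}

Take $2k$ copies of $V$, labelled $1,\dots,k$ and $\tilde1,\dots,\tilde k$. The copies $i$ and $\tilde\imath$ form a mirror pair, with spectral parameters $y_i$ and $-y_i$. The following vector is the analogue, for $K(u)$, of the creation operator of \cite[Section 3.3]{GMR}.

\begin{defn}
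The \emph{boundary vector} is
\[
\beta(\bm y)=\Big(\prod_{j=k}^{2}\ \prod_{i=1}^{j-1}R_{\tilde\imath j}(-y_i-y_j)\Big)\,\psi_{1\tilde1}(y_1)\cdots\psi_{k\tilde k}(y_k).
\]
\end{defn}

Reading the mirror copies as column indices turns $\beta(\bm y)$ into the matrix
\begin{equation}\label{K}
\msK(\bm y)=\prod_{j=1}^k\Big(R^t_{1j}(-y_1-y_j)\cdots R^t_{j-1,j}(-y_{j-1}-y_j)\,K_j(y_j)\Big)\in\End V^{\ot k}.
\end{equation}
In this form the exchange relation of \cite[Lemma 3.6]{GMR} reads as follows.

\begin{lemma}
The function $\msK(\bm y)$ is admissible.
\end{lemma}

\begin{proof}
Fix $i$ and omit the arguments. The factors of \eqref{K} with $j<i$ do not involve the spaces $i$ and $i+1$. Those with $j>i+1$ involve them through $R^t_{ij}R^t_{i+1,j}$. The product of the two remaining factors is
\[
\Big(\prod_{l=1}^{i-1}R^t_{li}R^t_{l,i+1}\Big)\,K_i\,R^t_{i,i+1}\,K_{i+1}.
\]
Each pair of $R^t$-matrices satisfies the $i$-th admissibility relation by \eqref{RTT}, and $K_iR^t_{i,i+1}K_{i+1}$ does so by \eqref{RE}.
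\end{proof}

\subsection{Fused transfer matrices}

Introduce the operator on the chain of mirror pairs
\[
\Omega(\bm y)=T_1(y_1)\cdots T_k(y_k)\;T_{\tilde1}(-y_1)\cdots T_{\tilde k}(-y_k)\;\beta(\bm y)\,\beta(-\bar{\bm y})^\dagger .
\]
Its trace over the mirror copies is
\begin{equation}\label{S}
S(\bm y)=\bbT(\bm y)\,\msK(\bm y)\,\bbT'(\bm y)\,\msK^\star(\bm y),\qquad \bbT=\prod_{i=1}^kT_i(y_i),\qquad \bbT'=\prod_{i=1}^kT^t_i(-y_i).
\end{equation}
All four factors are admissible. We put $\mcT_E=\tr S_E$, and write $\mcT^{(a)}_m(u)$ when $E=E^{(a)}_m(u)$. In particular
\begin{equation}\label{double-row}
\mcT^{(1)}_1(u)=\tr T(u)K(u)T^t(-u)K(-\bar u)^\dagger=\psi(-\bar u)^\dagger\,T_1(u)\,T_2(-u)\,\psi(u)
\end{equation}
is the double-row transfer matrix of the open chain.

\begin{prop}\label{P:mult}
If $E'$ and $E''$ are products of rectangular modules, then $\mcT_{E'\circ E''}=\mcT_{E'}\,\mcT_{E''}$.
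\end{prop}

\begin{proof}
One prime marks objects attached to the first $k'$ pairs, and two primes those attached to the others. Put
\[
X=\prod_{j=k}^{k'+1}\ \prod_{i=1}^{k'}R_{\tilde\imath j}(-y_i-y_j).
\]
Then $\beta=X\beta'\beta''$ and $X(-\bar{\bm y})^\dagger=X(\bm y)^{-1}$, so \eqref{RTT} gives $\Omega=X\,\Omega'\,\Omega''X^{-1}$. Evaluate at $\bm y=\bm u$. By \eqref{triangular},
\[
\mcT_{E'\circ E''}=\tr\big(\Pi'\,\Pi''\,\Omega\big)=\tr\big(\Pi'\,X^{-1}\Pi''X\;\Omega'\,\Omega''\big),
\]
where the trace is over all $2k$ copies of $V$.

As a function of $y_{k'+1},\dots,y_k$, the operator $X^{-1}$ is a product of monodromy matrices acting on the copies $\tilde1,\dots,\tilde k'$. It is thus admissible, and by \eqref{triangular} both $X^{-1}$ and $X$ preserve $\ker\Pi''$. Hence $Y=X^{-1}\Pi''X-\Pi''$ satisfies $Y=(1-\Pi'')\,Y\,\Pi''$. The operator $Y$ does not act on the mirror copies of the second group, and the trace of $\Omega''$ over these is $S''$. Since $\Pi''S''(1-\Pi'')=0$, the contribution of $Y$ vanishes. What remains is $\tr(\Pi'\Omega')\tr(\Pi''\Omega'')$.
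\end{proof}

\begin{crl}\label{C:T}
The operators $\mcT^{(a)}_m(u)$ commute for all $a$, $m$ and $u$. They satisfy both determinant formulas \eqref{JT}, and the $T$-system
\begin{equation}\label{Tsys}
\mcT^{(a)+}_m\,\mcT^{(a)-}_m=\mcT^{(a)}_{m+1}\,\mcT^{(a)}_{m-1}+\mcT^{(a+1)}_m\,\mcT^{(a-1)}_m,\qquad \mcT^{(a)}_0=\mcT^{(0)}_m=1 .
\end{equation}
\end{crl}

\begin{proof}
The first two claims follow from Proposition \ref{P:mult}, since $\mcT_E$ depends only on the class of $E$. Then \eqref{Tsys} is the Desnanot--Jacobi identity.
\end{proof}

\subsection{The scalar solution}

Let $t^{(a)}_m(u)$ be the value of $\mcT^{(a)}_m(u)$ for $T(u)=1$. By Lemma \ref{L:rect},
\begin{equation}\label{t}
t^{(a)}_m(u)=\tr\big(\msK_W(u)\,\msK_W(-\bar u)^\dagger\big).
\end{equation}
The poles of $\msK_W(u)$ lie in $\half\Z$. On the imaginary axis \eqref{t} is the squared Hilbert--Schmidt norm of $\msK_W(u)$, and so is non-negative.

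All these functions are determined by \eqref{JT} and the next lemma. Put $G=KK^\dagger$, and let $e_k(G)$ and $h_k(G)$ be the elementary and complete symmetric polynomials in its eigenvalues. Put
\begin{equation}\label{gamma}
\gamma_k(u)=\frac{2u}{2u-k}\prod_{i=1}^k\frac{2u+k-2i}{2u+k+1-2i}.
\end{equation}

\begin{lemma}\label{L:t}
In case {\rm(O)} we have $t^{(k)}_1=\gamma_k\,e_k(G)$, and in case {\rm(Sp)} we have $t^{(1)}_k=\gamma_k\,h_k(G)$. In case {\rm(H)} we have $t^{(k)}_1=0$ for $k>2$, and
\[
t^{(1)}_1(u)=\|K_-\|^2+(1-4u^2)\|K_+\|^2,\qquad t^{(2)}_1(u)=\frac{4u^2-4}{4u^2-1}\,d(u)\,\bar d(u).
\]
Here $\|\cdot\|$ is the Hilbert--Schmidt norm, $d(u)=\det K_-+4u^2\det K_+$, and $\bar d(u)=\overline{d(\bar u)}$.
\end{lemma}

\begin{proof}
In case (O) let $\Pi$ be the antisymmetrizer, and in case (Sp) the symmetrizer. The image of $K_iQ_{ij}$ is symmetric, respectively antisymmetric, in the spaces $i$ and $j$. So $\Pi K_1\cdots K_{j-1}Q_{ij}=0$ for $i<j$, and \eqref{K} gives
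\[
\msK_W(u)=\prod_{i<j}\frac{u_i+u_j}{u_i+u_j+1}\;K^{\ot k}\big|_W .
\]
The product $\prod_{i<j}(u_i+u_j)^2/((u_i+u_j)^2-1)$ telescopes to $\gamma_k(u)$.

In case (H) the formula for $t^{(1)}_1$ is immediate. On $W=\Lambda^2V$ one has $\msK_W(u)=\frac{2u+2}{2u+1}\,d(u)$. Both sides are multiplied by $(\det g)^2$ under $K\mapsto gKg^t$, so it is enough to check this when $K$ has zero diagonal, where it is a direct computation.
\end{proof}

\begin{prop}\label{P:zeros}
For $1\le a\le N-1$ and $m\ge1$, the function $t^{(a)}_m$ has no zeros in $\overline\bbS\setminus\{0,\pm\half\}$.
\end{prop}

\begin{proof}
The norm of $K$ plays no role here, and we do not fix it. We first show that $\msK_W(u)\ne0$ when $u$ is not real. In cases (O) and (Sp) every factor of \eqref{K} is invertible, and hence so is $\msK_W(u)$. In case (H) choose $v$ with $v^tK_+v\ne0$. The $R$-matrices fix $v^{\ot2m}$, so
\[
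(v^{\ot m})^t\,\msK_W(u)\,v^{\ot m}=\prod_i(1+2u_i)\,v^tK_+v\ne0 .
\]
Thus $t^{(a)}_m(\ii x)>0$ for real $x\ne0$. By \eqref{Tsys}, $t^{(a)}_m$ has no zeros on the boundary of $\bbS$, except possibly $\pm\half$. We count the zeros inside by deforming $K$.

\smallskip\noindent
\emph{Cases {\rm(O)} and {\rm(Sp)}.} Define, respectively,
\begin{equation}\label{D}
D^{(a)}_m(z)=\det\big((z+m+1-i-j)\,e_{a+i-j}(G)\big)_{i,j=1}^m,\qquad
D^{(a)}_m(z)=\det\big((z+a+1-i-j)\,h_{m+i-j}(G)\big)_{i,j=1}^a .
\end{equation}
The ratio $\gamma_k(u)/2u$ is a function of $2u+k$ divided by a function of $2u-k$. So the matrices in \eqref{D}, taken at $z=2u$, differ from those in \eqref{JT} by row and column factors. Consequently $t^{(a)}_m(u)/D^{(a)}_m(2u)$ is independent of $K$ and has all its zeros and poles in $\half\Z$.

Call the number of rows in \eqref{D} the \emph{size}. For $a\le N$, $D^{(a)}_m$ is a real polynomial whose degree is the size, and whose leading coefficient is the Schur polynomial $s_{(m^a)}(G)>0$. It has the parity of its size, as one sees by reflecting the matrix in its antidiagonal. Moreover,
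\begin{equation}\label{DJ}
D^{(a)}_m(z+1)\,D^{(a)}_m(z-1)=D^{(a)}_{m+1}(z)\,D^{(a)}_{m-1}(z)+D^{(a+1)}_m(z)\,D^{(a-1)}_m(z).
\end{equation}

In each case the matrices $K$ form a single connected orbit under $K\mapsto gKg^t$. This substitution replaces $\msK_W$ by $g^{\ot k}\,\msK_W\,(g^t)^{\ot k}$. By \eqref{t}, it changes $t^{(a)}_m(\ii x)$ by a factor that is bounded above and below in $x$. Hence the order of $D^{(a)}_m$ at $z=0$ does not depend on $K$.

Next we degenerate $K$, with a parameter $\epsilon\downarrow0$. In case (O) take $G=\mathrm{diag}(\epsilon,\epsilon^2,\dots,\epsilon^N)$. The diagonal term of the determinant dominates, and
\begin{equation}\label{limO}
e_a(G)^{-m}\,D^{(a)}_m(z)\to\prod_{i=1}^m(z+m+1-2i).
\end{equation}
In case (Sp) split $V$ into two blocks of equal size, as in \cite{GMR}, and take $G=g\oplus g$ with $g=\mathrm{diag}(\epsilon,\dots,\epsilon^{N/2})$. Then $h_l(G)=\sum_rh_r(g)h_{l-r}(g)$ and $\sum_r(2r-l)h_r(g)h_{l-r}(g)=0$. So the $(i,j)$ entry in \eqref{D} equals $\sum_{n}(z+a+1-m+2n)\,h_{n+i}(g)\,h_{m-n-j}(g)$. The Cauchy--Binet formula gives
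\[
D^{(a)}_m(z)=\sum_{\mu\subset(m^a)}s_\mu(g)\,s_{\mu^c}(g)\prod_{i=1}^a(z+a+1-m+2\mu_i-2i),\qquad \mu^c_i=m-\mu_{a+1-i}.
\]
The lowest power of $\epsilon$ comes from the partitions with $\mu_i=m$ for $2i<a+1$ and $\mu_i=0$ for $2i>a+1$. When $a$ is odd we sum over the middle part. After a positive rescaling,
\begin{equation}\label{limSp}
D^{(a)}_m(z)\to z^{\,a-2\lfloor a/2\rfloor}\prod_{i=1}^{\lfloor a/2\rfloor}\big(z^2-(m+a+1-2i)^2\big).
\end{equation}

For even size neither limit vanishes at $z=0$. So for even size $D^{(a)}_m(0)\ne0$ for every $K$, and for all $0\le a\le N$ and $m\ge0$. Now let $1\le a\le N-1$ and $m\ge1$, and put $z=0$ in \eqref{DJ}. One product on the right consists of determinants of even size, and the other vanishes by parity. Hence $D^{(a)}_m(\pm1)\ne0$. Thus $D^{(a)}_m$ has no zeros on the lines $\re z=\pm1$, and the number of its zeros between them does not depend on $K$.

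In case (Sp), and in case (O) with $m$ odd, the limits show that this number is $0$ for even size and $1$ for odd size. In the latter case the zero is $z=0$, as required.

In case (O) with $m$ even and $\epsilon$ small, the zeros are real, simple and close to $\pm1,\pm3,\dots$. So it suffices to show that $D^{(a)}_m(1)$ has the same sign as $D^{(a)}_m(0)$, namely $(-1)^{m/2}$. Use \eqref{DJ} at $z=1$, with $m-1$ in place of $m$. Since $D^{(a)}_{m-1}(0)=0$,
\[
D^{(a)}_m(1)\,D^{(a)}_{m-2}(1)=-D^{(a+1)}_{m-1}(1)\,D^{(a-1)}_{m-1}(1).
\]
The right side is negative by \eqref{limO}. The claim follows by induction from $D^{(a)}_0=1$.

\smallskip\noindent
\emph{Case {\rm(H)}.} Write $t_m=t^{(1)}_m$ and $\hat t_m=t_m/\gamma_m$; both are even functions. By \eqref{JT}, $t_m$ is a tridiagonal determinant. Its diagonal entries are $t_1(u+\frac{m+1}2-i)$, and the products of opposite off-diagonal entries are $t^{(2)}_1(u+\frac m2-i)$.

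We claim that $\hat t_m$ is regular at $0$. If $m$ is odd, then $\gamma_m(0)$ is finite and nonzero. Only two of the off-diagonal products have a pole at $u=0$, and they are adjacent. So $t_m$ has at most a simple pole, and being even it has none. If $m$ is even, then $\gamma_m$ has a double zero at $0$. As $t^{(2)}_1(\pm1)=0$, the determinant $t_m(0)$ has the factor
\[
t_1(\half)^2-t^{(2)}_1(0)=\|K_-\|^4-4\,|\det K_-|^2=0 ,
\]
and the zero is at least double by evenness. This proves the claim.

We have $t^{(2)}_m=\prod_it^{(2)}_1(u_i)$, where $u_i=u+i-\frac{m+1}2$. With $z=2u$, the $T$-system becomes
\[
(1-z^2)\,\hat t_m^{\,+}\,\hat t_m^{\,-}=-z^2\,\hat t_{m+1}\,\hat t_{m-1}+\big((m+1)^2-z^2\big)\prod_{i=1}^md(u_i)\,\bar d(u_i).
\]
At $u=0$ it shows that $\hat t_m$ is regular at $\pm\half$, and is nonzero there if $d$ has no real zeros. So $\hat t_m$ is regular on $\overline\bbS$ and depends continuously on $K$.

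Suppose that $\det K_+/\det K_-\notin\R$, and replace $K_+$ by $\xi K_+$ with $0\le\xi\le1$. Along this path $d$ has no real zeros, so $\hat t_m$ has none on the boundary of $\bbS$. To control infinity, let $x=\im u$ and $n=\|K_-\|^2+4x^2\xi^2\|K_+\|^2$. Uniformly in $\xi$ and in $u\in\overline\bbS$, the diagonal entries are $n\,(1+O(1/x))$ and the off-diagonal products are $n^2(c+O(1/x))$, where
\[
c=n^{-2}\,\big|\det K_--4x^2\xi^2\det K_+\big|^2\in[0,\tfrac14].
\]
Write $c=g_1g_2$ with $g_1+g_2=1$ and $g_1,g_2\ge0$. Then $n^{-m}t_m=h_m(g_1,g_2)+O(1/x)$ and $h_m(g_1,g_2)\ge2^{-m}$. So there are no zeros for large $|x|$, uniformly in $\xi$. At $\xi=0$ we are in case (Sp), where $\hat t_m$ is a nonzero constant. By the argument principle $\hat t_m$ has no zeros in $\bbS$ at $\xi=1$. Hurwitz's theorem removes the assumption on $K$.
\end{proof}

For $1\le a\le N-1$, $m\ge1$ and $x\in\R$ define
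\begin{equation}\label{p}
p^{(a)}_m(x)=\frac{t^{(a)}_{m+1}(\ii x)\;t^{(a)}_{m-1}(\ii x)}{t^{(a)}_m(\ii x+\half)\;t^{(a)}_m(\ii x-\half)} .
\end{equation}
This is an explicit rational function. Both terms on the right of \eqref{Tsys} are non-negative for $t$ on the imaginary axis, so $0\le p^{(a)}_m\le1$.

\subsection{The normalized $T$-system}\label{sec:norm}

Choose $\bm\theta=(\theta_1,\dots,\theta_M)\in\C^M$ with $|\theta_j|\le\frac14$. On $\mcM=(V\ot V)^{\ot M}$, with factors labelled $j$ and $j^*$, take
\begin{equation}\label{T}
T(u)=\prod_{j=1}^MR_{0j}(u-\theta_j)\,R^t_{0j^*}(-u-\bar\theta_j).
\end{equation}
Then $T^t(-u)=\prod_{j=M}^1R_{0j^*}(u-\bar\theta_j)\,R^t_{0j}(-u-\theta_j)$. By Lemma \ref{L:rect},
\begin{equation}\label{TW}
\mcT^{(a)}_m(u)=\chi^{(a)}_m(u)\,\tr_W\big(\mathbb L(u)\,\msK_W(u)\,\mathbb L'(u)\,\msK_W(-\bar u)^\dagger\big),\qquad
\chi^{(a)}_m(u)=\prod_{j=1}^M\frac{f^{(a)}_m(u+\theta_j)\,f^{(a)}_m(u+\bar\theta_j)}{f^{(a)}_m(u-\theta_j)\,f^{(a)}_m(u-\bar\theta_j)} .
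\end{equation}
Here $\mathbb L$ and $\mathbb L'$ are products of $2M$ operators $\mcL(v)$ or $\mcL(v)^{t_0}$, where each $v$ differs from $\pm u$ by some $\theta_j$ or $\bar\theta_j$. For $1\le a\le N-1$ and $m\ge1$ we put
\[
\tau^{(a)}_m(u)=\frac{\mcT^{(a)}_m(u)}{\chi^{(a)}_m(u)\,t^{(a)}_m(u)},
\]
and we put $\tau^{(a)}_0=\tau^{(0)}_m=\tau^{(N)}_m=1$. The source terms will be built from
\begin{equation}\label{phi}
\varphi_m(\theta,x)=\log\frac{x^2+(m/2-\theta)^2}{x^2+(m/2+\theta)^2}=-4\sum_{r\text{ odd}}\frac{\theta^r}r\,\re\big(\tfrac m2+\ii x\big)^{-r}.
\end{equation}
Define $\veps_{\bm\theta}$ by $(\veps_{\bm\theta})^{(a)}_m(x)=2\,\delta_{a1}\re\sum_j\varphi_m(\theta_j,x)$.

\begin{prop}\label{P:tau}
\begin{itemize}
\item[(i)] The commuting rational functions $\tau^{(a)}_m(u)$ are regular on $\overline\bbS\setminus\{\pm\half\}$, and equal $1$ at infinity.
\item[(ii)] Replace $\bm\theta$ by $\xi\bm\theta$ with $0\le\xi\le1$. Then $\tau^{(a)}_m(\ii x)$ and its derivative in $\xi$ are bounded uniformly in $a$, $m$, $x$ and $\xi$.
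\item[(iii)] If $\bm\theta=0$, then every $\tau^{(a)}_m(u)$ fixes $\omega^{\ot M}$.
\item[(iv)] For $u=\ii x$, with $p=p^{(a)}_m(x)$ and $\veps=(\veps_{\bm\theta})^{(a)}_m(x)$,
\begin{equation}\label{convex}
\tau^{(a)+}_m\,\tau^{(a)-}_m=p\;\tau^{(a)}_{m+1}\,\tau^{(a)}_{m-1}+(1-p)\,\ee^{\veps}\,\tau^{(a+1)}_m\,\tau^{(a-1)}_m .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
The matrix entries of $\msK_W(u)\ot\msK_W(-\bar u)^\dagger/t^{(a)}_m(u)$ are rational functions. By Proposition \ref{P:zeros} they are regular on $\overline\bbS\setminus\{0,\pm\half\}$. By \eqref{t} they are bounded by $1$ on the imaginary axis, so they are also regular at $0$ and at infinity. Since $\kappa\ge1$, the poles of $\mathbb L$ and $\mathbb L'$ have $|\re u|\ge\frac34$, and both operators equal $1$ at infinity. This gives (i).

For $X,Y\in\End W$, the Cauchy--Schwarz inequality gives $|\tr(X\msK_WY\msK_W^\dagger)|\le\|X\|\,\|Y\|\tr(\msK_W\msK_W^\dagger)$, with operator norms on the right. The operator $\mcL(v)$ and its derivative are bounded on $|\re v|\le\frac14$ uniformly in $a$ and $m$. Transposition in $V_0$ multiplies norms by at most $N$. This gives (ii).

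We have $R_{0j}(u)R^t_{0j^*}(-u)\,\omega=R_{0j}(u)R_{0j}(-u)\,\omega=\omega$. So for $\bm\theta=0$ the matrix $T(u)$ acts on $\omega^{\ot M}$ as the identity, and $\chi^{(a)}_m=1$. This gives (iii).

For (iv), note that $\mcT^{(N)}_m=\chi^{(N)}_mt^{(N)}_m$, because $\mcL=1$ when $a=N$. From \eqref{lax},
\[
f^{(a)}_{m+1}f^{(a)}_{m-1}=f^{(a)+}_mf^{(a)-}_m,\qquad f^{(a+1)}_mf^{(a-1)}_m=(b_m)^{\delta_{a1}}\,f^{(a)+}_mf^{(a)-}_m .
\]
Divide \eqref{Tsys} by $\chi^+\chi^-t^+t^-$. We obtain \eqref{convex}, where for $a=1$ the place of $\ee^\veps$ is taken by
\[
\prod_j\frac{b_m(u+\theta_j)\,b_m(u+\bar\theta_j)}{b_m(u-\bar\theta_j)\,b_m(u-\theta_j)} .
\]
Since $b_m(-\bar v)=1/\overline{b_m(v)}$, at $u=\ii x$ this product is $\prod_j|b_m(\theta_j+\ii x)\,b_m(\theta_j-\ii x)|^2=\ee^\veps$.
\end{proof}

\section{The quench action}

Let $\mcB$ be the space of bounded Borel functions $h=h^{(a)}_m(x)$ of $1\le a\le N-1$, $m\ge1$ and $x\in\R$, with the supremum norm. We extend them by zero to $m=0$ and to $a=0,N$. Put
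\[
(\msA h)^{(a)}_m=h^{(a)}_{m+1}+h^{(a)}_{m-1},\qquad(\msB h)^{(a)}_m=h^{(a+1)}_m+h^{(a-1)}_m,\qquad\mss(x)=\frac1{2\cosh\pi x}.
\]
With $p$ given by \eqref{p}, and $*$ denoting convolution in $x$, the \emph{thermodynamic Bethe ansatz equations} with source $\veps\in\mcB$ are
\begin{equation}\label{TBA}
\ell=\mss*\log\big(p\,\ee^{\msA\ell}+(1-p)\,\ee^{\msB\ell+\veps}\big).
\end{equation}
By Theorem \ref{T:TBA}, for real $\veps$ they have a unique real solution $\ell[\veps]\in\mcB$. We write $\Lambda[\veps]=\ell[\veps]^{(1)}_1(0)$.

\subsection{From the periodic chain to the open chain}

Since $\psi$ is a unit vector, $\tau^{(1)}_1(0)=\mcT^{(1)}_1(0)$. We denote this operator by $\tau_{\bm\theta}$.

\begin{lemma}\label{L:cross}
We have $\displaystyle Z_L(\bm\theta):=\Psi_L^\dagger\prod_{j=1}^M\msU(\theta_j)\,\msU(\theta_j)^\dagger\,\Psi_L=\tr_{\mcM}\tau_{\bm\theta}^{\,L/2}$.
\end{lemma}

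\begin{proof}
By \eqref{double-row}, $\tau_{\bm\theta}^{\,L/2}=\Psi_L^\dagger\,T_1(0)\cdots T_L(0)\,\Psi_L$. Insert \eqref{T} and collect the operators acting on each factor of $\mcM$. The trace over the factor $j$ is $\msU(\theta_j)$. The trace over the factor $j^*$ is, after transposition in that factor, $\tr_0R_{L0}(-\bar\theta_j)\cdots R_{10}(-\bar\theta_j)=\msU(\theta_j)^\dagger$.
\end{proof}

\subsection{A bound for all eigenvalues}

The Poisson kernel of $\bbS$ at $\ii x$ equals $\mss(x-x')$ at each of the boundary points $\pm\half+\ii x'$. Let $\lambda\ne0$ be a rational function with no poles in $\bbS$ or at infinity. Then $\log|\lambda|$ is subharmonic, and on the imaginary axis
\begin{equation}\label{poisson}
\log|\lambda|\le\mss*\log|\lambda^+\lambda^-| .
\end{equation}
Zeros and poles on the boundary are allowed here, as they give integrable singularities.

\begin{prop}\label{P:upper}
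Every eigenvalue of $\tau_{\bm\theta}$ has modulus at most $\exp\Lambda[\veps_{\bm\theta}]$.
\end{prop}

\begin{proof}
Each eigenspace of $\tau_{\bm\theta}$ contains a common eigenvector of all the $\tau^{(a)}_m(u)$. Let $\lambda^{(a)}_m(u)$ be its eigenvalues, and put $h^{(a)}_m(x)=\log|\lambda^{(a)}_m(\ii x)|$. By Proposition \ref{P:tau}, $h$ is bounded above and \eqref{poisson} applies. The triangle inequality in \eqref{convex} gives
\[
h\le\mss*\log\big(p\,\ee^{\msA h}+(1-p)\,\ee^{\msB h+\veps_{\bm\theta}}\big).
\]
By Theorem \ref{T:TBA}(ii), $h\le\ell[\veps_{\bm\theta}]$.
\end{proof}

\subsection{The dominant eigenvalue}

We now move along the segment $\xi\bm\theta$, $0\le\xi\le1$. By \eqref{phi} and Theorem \ref{T:TBA}(iii), the function $\Lambda(\xi)=\Lambda[\veps_{\xi\bm\theta}]$ is real-analytic on $[0,1]$.

\begin{prop}\label{P:attained}
For every $\xi\in[0,1]$, the number $\ee^{\Lambda(\xi)}$ is an eigenvalue of $\tau_{\xi\bm\theta}$.
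\end{prop}

\begin{proof}
The function $\det(\ee^{\Lambda(\xi)}-\tau_{\xi\bm\theta})$ is real-analytic, so it suffices to treat small $\xi$. At $\xi=0$, Lemma \ref{L:cross} shows that all powers of $\tau_0$ have trace $1$. So $\tau_0$ has the simple eigenvalue $1$, and its other eigenvalues are $0$. The eigenvector $\omega^{\ot M}$ extends analytically to small $\xi$. By simplicity it is an eigenvector of all the $\tau^{(a)}_m(u)$, with eigenvalues $\lambda^{(a)}_m(u;\xi)$. Parts (ii) and (iii) of Proposition \ref{P:tau} give
\[
\lambda^{(a)}_m(u;0)=1,\qquad|\lambda^{(a)}_m(\ii x;\xi)-1|\le C\xi,
\]
with $C$ independent of $a$, $m$ and $x$. By \eqref{convex}, there is an interval $[0,\xi_0]$ on which all the products $\lambda^+\lambda^-$ are within $\half$ of $1$ on the whole imaginary axis.

Fix $a$ and $m$. We claim that $\lambda=\lambda^{(a)}_m$ has no pole at $\pm\half$. Its Laurent coefficients at these points are analytic in $\xi$. Suppose a polar coefficient at $\half$ is not identically zero. The product $\lambda^+\lambda^-$ is finite at $u=0$, so $\lambda$ vanishes at $-\half$ for all but finitely many $\xi\in[0,\xi_0]$. Then its constant Laurent coefficient at $-\half$ vanishes identically, which contradicts $\lambda(u;0)=1$. The same argument applies with the two points exchanged.

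Thus $\lambda$ is continuous on $(\overline\bbS\cup\{\infty\})\times[0,\xi_0]$, and it does not vanish on the boundary of $\bbS$ or at infinity. By the argument principle it has no zeros in $\overline\bbS$. Take the branch of $\log\lambda$ that is principal on the imaginary axis. It is bounded and holomorphic on $\overline\bbS$ and tends to $0$ at both ends. The Poisson formula gives $\log\lambda=\mss*\log(\lambda^+\lambda^-)$, again with the principal branch.

By \eqref{convex}, the functions $\log\lambda^{(a)}_m(\ii x;\xi)$ form a complex solution of \eqref{TBA} of norm $O(\xi)$. For small $\xi$, Theorem \ref{T:TBA}(iii) identifies it with $\ell[\veps_{\xi\bm\theta}]$.
\end{proof}

\begin{crl}\label{C:limit}
For all but finitely many $\xi\in[0,1]$ we have $\lim_{L\to\infty}L^{-1}\log Z_L(\xi\bm\theta)=\half\Lambda(\xi)$.
\end{crl}

\begin{proof}
By Propositions \ref{P:upper} and \ref{P:attained}, $\ee^{\Lambda(\xi)}$ is an eigenvalue of $\tau_{\xi\bm\theta}$ of maximal modulus. So $\ee^{2\Lambda(\xi)}$ is a root of the characteristic polynomial of the tensor product of $\tau_{\xi\bm\theta}$ with its complex conjugate. This root is simple at $\xi=0$. By analyticity it is simple for all but finitely many $\xi$. For such $\xi$ there is exactly one eigenvalue of maximal modulus, counted with multiplicity. Now apply Lemma \ref{L:cross}.
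\end{proof}

\subsection{The generating function and the variational principle}

\begin{thrm}\label{T:main}
Let $\psi$ be of type {\rm(O)}, {\rm(Sp)} or {\rm(H)}, and let $\bm w=(w_1,\dots,w_{r_0})\in\R^{r_0}$. Then
\begin{equation}\label{main}
\mcF(\bm w):=\lim_{L\to\infty}\frac1L\log\Psi_L^\dagger\exp\Big(\sum_{r=1}^{r_0}w_rH_r\Big)\Psi_L=\half\,\ell^{(1)}_1(0),
\end{equation}
where $\ell$ is the unique bounded real solution of \eqref{TBA} with source
\begin{equation}\label{source}
\veps^{(a)}_m(x)=-4\,\delta_{a1}\sum_{r\text{ \rm odd}}\frac{w_r}r\,\re\big(\tfrac m2+\ii x\big)^{-r}.
\end{equation}
The function $\mcF$ is real-analytic on $\R^{r_0}$.
\end{thrm}

\begin{proof}
Put $\hat w_r=w_r$ for odd $r$ and $\hat w_r=\ii w_r$ for even $r$. Let $n$ be large. Let $\bm\theta$ consist, for each $r\le r_0$, of $n$ copies of each of the $r$ roots of $\theta^r=\hat w_r/(2rn)$. Choose $\xi\in[1-\frac1n,1]$ for which Corollary \ref{C:limit} holds.

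Let $F(\theta)=\sum_{r\ge1}F_r\theta^r$ be a series with $\|F_r\|\le C_0\theta_0^{-r}$. Summing over the $r$-th roots keeps only the powers of $\theta$ divisible by $r$. Hence
\begin{equation}\label{trotter}
\Big\|\sum_jF(\xi\theta_j)-\half\sum_{r\le r_0}\hat w_rF_r\Big\|\le\frac{C_0\,C(\bm w)}n .
\end{equation}
Apply this to $F=\sum_rJ_r\theta^r$. By Lemma \ref{L:charges}, for $L>r_0$,
\[
\prod_j\msU(\xi\theta_j)\,\msU(\xi\theta_j)^\dagger=\exp\Big(\sum_rw_rH_r+\Delta\Big),\qquad\|\Delta\|=O(L/n).
\]
All operators here are diagonal in one orthonormal basis, and $\Delta$ is self-adjoint. So the expression under the limit in \eqref{main} differs from $L^{-1}\log Z_L(\xi\bm\theta)$ by $O(1/n)$, uniformly in $L$. Its upper and lower limits are therefore within $O(1/n)$ of $\half\Lambda[\veps_{\xi\bm\theta}]$.

Next apply \eqref{trotter} to the series \eqref{phi}. We get $\|\veps_{\xi\bm\theta}-\veps\|=O(1/n)$. By Theorem \ref{T:TBA}(i), $\Lambda[\veps_{\xi\bm\theta}]=\Lambda[\veps]+O(1/n)$. Letting $n\to\infty$ proves \eqref{main}. Analyticity follows from Theorem \ref{T:TBA}(iii).
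\end{proof}

To state the result in the form of \cite{CE}, call $\nu\in\mcB$ a \emph{filling} if it takes values in $[0,1]$. It represents the fraction of holes among the strings of length $m$ and colour $a$. A filling determines the densities $\rho^{\rm h}=\nu\rho^{\rm t}$ of holes and $\rho=(1-\nu)\rho^{\rm t}$ of particles. Here $\rho^{\rm t}$ is the least non-negative solution of the Bethe--Takahashi equations
\begin{equation}\label{BT}
\rho^{\rm t}=\delta_{a1}\delta_{m1}\,\mss+\mss*(\msA\rho^{\rm h}+\msB\rho).
\end{equation}
Write $\langle f,h\rangle=\sum_{a,m}\int_\R f^{(a)}_mh^{(a)}_m\,dx$, and put
\[
I(\nu)=\nu\log\frac\nu p+(1-\nu)\log\frac{1-\nu}{1-p}\ \in[0,\infty].
\]

\begin{thrm}\label{T:QA}
With $\veps$ given by \eqref{source},
\[
\mcF(\bm w)=\half\max_\nu\Big(\langle\rho,\veps\rangle-\langle\rho^{\rm t},I(\nu)\rangle\Big).
\]
The maximum is attained at the filling with $\nu/(1-\nu)=\ee^{\msA\ell-\msB\ell-\veps}\,p/(1-p)$.
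\end{thrm}

\begin{proof}
Combine Theorem \ref{T:main} with Proposition \ref{P:var}.
\end{proof}

\begin{rmk}
The function $-\rho^{\rm t}I(\nu)$ is the Yang--Yang entropy density plus $\rho^{\rm h}\log p+\rho\log(1-p)$. The latter is linear in the densities and plays the role of the extensive part of the overlaps. The prefactor $\half$ is the halving of the entropy that is usually attributed to the pairing of Bethe roots. At $\bm w=0$ the maximum is attained at $\nu=p$.
\end{rmk}

\begin{crl}\label{C:LDP}
The joint distribution of $(H_1/L,\dots,H_{r_0}/L)$ in the state $\Psi_L$ satisfies a large deviation principle with speed $L$. Its rate function is the Legendre transform of $\mcF$.
\end{crl}

\begin{proof}
The function $\mcF$ is finite and differentiable everywhere, so the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} applies.
\end{proof}

\begin{exam}
For the dimer state, $N=2$ and $K$ is antisymmetric. In cases (O) and (Sp) the row and column factors cancel from \eqref{p}, so $p$ can be computed from \eqref{D}. Here $D^{(1)}_m(z)=2^{-m}(m+1)z$, and
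\[
p^{(1)}_m(x)=\frac{m(m+2)}{(m+1)^2}\cdot\frac{4x^2}{4x^2+1}.
\]
\end{exam}

\begin{exam}
For the N\'eel state $\psi=v_1\ot v_2$, Lemma \ref{L:t} gives $t^{(1)}_1=1-2u^2$ and $t^{(2)}_1=\frac14(1-u^2)(1-4u^2)$. Hence
\[
\frac{p^{(1)}_1(x)}{1-p^{(1)}_1(x)}=\frac{x^2(19+12x^2)}{(1+x^2)(1+4x^2)},
\]
which is the ratio of holes to particles found for the isotropic chain in \cite{BWF}.
\end{exam}

\begin{exam}
For $\psi=\omega/\sqrt N$ we find
\[
1-p^{(1)}_1(x)=\frac{N-1}{2N}\cdot\frac{4x^2}{4x^2+1}.
\]
The case $N=3$ is the state studied in \cite{PVCP1,PVCP2}.
\end{exam}

\begin{rmk}
Our results concern real $\bm w$. We make no claim about the Loschmidt amplitude at large real times, where singularities are expected \cite{PPV3}. Nor do we prove that local observables relax to the state with filling $p$.
\end{rmk}

\appendix

\section{The integral equations}

Here $p$ is an arbitrary filling. Existence and uniqueness for finite systems of such equations were proved by Hilfiker and Runkel \cite{HR}, using a contraction. Our system is infinite and the contraction constant would be $1$, so we use a maximum principle.

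\subsection{A maximum principle}

Put $c^{(a)}_m=\sin(\pi a/N)$ and $C_N^{-1}=(2-2\cos\frac\pi N)\sin\frac\pi N$. Then
\begin{equation}\label{barrier}
\int_\R\mss=\half,\qquad\msA c\le2c,\qquad\msB c=2\cos\tfrac\pi N\;c,\qquad\msB(C_Nc)+1\le2C_Nc .
\end{equation}

\begin{lemma}\label{L:max}
Let $\eta\ge0$ be a constant. Let $h$ be a Borel function with values in $[-\infty,\infty)$ that is bounded above. If $h\le\mss*\max(\msA h,\msB h+\eta)$, then $h\le C_N\eta$.
\end{lemma}

\begin{proof}
By \eqref{barrier}, the function $h'=h-\eta\,C_Nc$ satisfies the same inequality with $\eta=0$. Put $q^{(a)}_m=\sqrt m\,\sin(\pi a/N)$. Then $\msA q<2q$ and $\msB q<2q$. Suppose that $\mu=\sup h'/q$ is positive. Since $h'$ is bounded above, there is a pair $(a,m)$ with $\sup_xh'^{(a)}_m(x)=\mu\,q^{(a)}_m$. But for this pair
\[
\sup_xh'^{(a)}_m(x)\le\tfrac\mu2\max(\msA q,\msB q)^{(a)}_m<\mu\,q^{(a)}_m ,
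\]
a contradiction. So $h'\le0$.
\end{proof}

For a filling $\nu$ define
\[
\msL_\nu h=\mss*\big(\nu\,\msA h+(1-\nu)\,\msB h\big),\qquad\msG_\nu\zeta=\sum_{n\ge0}\msL_\nu^n\big(\mss*((1-\nu)\zeta)\big).
\]

\begin{lemma}\label{L:green}
For $h\in\mcB$ we have $\msL_\nu^nh\to0$ pointwise. For $\zeta\in\mcB$ the series $\msG_\nu\zeta$ converges absolutely at each point, and $\|\msG_\nu\zeta\|\le C_N\|\zeta\|$. Its sum is the only bounded solution of $h=\msL_\nu h+\mss*((1-\nu)\zeta)$.
\end{lemma}

\begin{proof}
The operator $\msL_\nu$ is positive and $\msL_\nu c\le c$. So $\msL_\nu^nc$ decreases to a non-negative fixed point, which is zero by Lemma \ref{L:max}. This proves the first claim, and uniqueness follows from it. By \eqref{barrier} and induction, the partial sums of $\msG_\nu|\zeta|$ are bounded by $C_N\|\zeta\|\,c$.
\end{proof}

\subsection{Existence, uniqueness and analyticity}

Denote the right side of \eqref{TBA} by $\Theta_\veps(\ell)$.

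\begin{thrm}\label{T:TBA}
Let $\veps,\veps'\in\mcB$ be real.
\begin{itemize}
\item[(i)] Equation \eqref{TBA} has a unique real solution $\ell[\veps]\in\mcB$, and $\|\ell[\veps]-\ell[\veps']\|\le C_N\|\veps-\veps'\|$.
\item[(ii)] If a Borel function $h$ is bounded above and $h\le\Theta_\veps(h)$, then $h\le\ell[\veps]$.
\item[(iii)] The map $\veps\mapsto\ell[\veps]$ is real-analytic. There is $\eta_0>0$ such that, if $\|\veps\|<\eta_0$, every complex solution of \eqref{TBA} with $\|\ell\|<\eta_0$ equals $\ell[\veps]$. Here the logarithm is the principal one.
\end{itemize}
\end{thrm}

\begin{proof}
The map $\Theta_\veps$ preserves the order. With $h_0=C_N\|\veps\|\,c$, \eqref{barrier} gives $\Theta_\veps(h_0)\le h_0$ and $\Theta_\veps(-h_0)\ge-h_0$. So the iterates of $h_0$ decrease to a bounded function, which is a solution by dominated convergence.

Now let $h\le\Theta_\veps(h)$ and $\ell'=\Theta_{\veps'}(\ell')$, with $h$ bounded above and $\ell'$ bounded. From
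\[
\log\frac{p\,\ee^X+(1-p)\,\ee^Y}{p\,\ee^{X'}+(1-p)\,\ee^{Y'}}\le\max(X-X',Y-Y')
\]
we see that $h-\ell'$ satisfies the hypothesis of Lemma \ref{L:max} with $\eta=\|\veps-\veps'\|$. This proves (i) and (ii).

The difference $\ell[\veps']-\ell[\veps]$ solves \eqref{TBA} with source $\veps'-\veps$ and with $p$ replaced by the filling
\begin{equation}\label{nu}
\nu=\frac{p\,\ee^{\msA\ell}}{p\,\ee^{\msA\ell}+(1-p)\,\ee^{\msB\ell+\veps}},\qquad\ell=\ell[\veps].
\end{equation}
As $p$ is arbitrary, it is enough to prove (iii) near $\veps=0$. For small complex $X$ and $Y$ write
\[
\log\big(p\,\ee^X+(1-p)\,\ee^Y\big)=pX+(1-p)\big(Y+r_p(Y-X)\big),\qquad r_p(z)=\frac{\log(1+(1-p)(\ee^z-1))}{1-p}-z,
\]
with $r_1(z)=\ee^z-1-z$. The function $r_p$ is holomorphic and $O(z^2)$ on $|z|\le\half$, uniformly in $p\in[0,1]$. By Lemma \ref{L:green}, for small complex $\ell$ and $\veps$, equation \eqref{TBA} is equivalent to
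\[
\ell-\msG_p\big(\veps+r_p(\msB\ell-\msA\ell+\veps)\big)=0 .
\]
The left side is holomorphic near the origin of $\mcB\times\mcB$, and its derivative in $\ell$ at the origin is the identity. By the implicit function theorem there is a unique small solution, holomorphic in $\veps$. For real $\veps$ it equals $\ell[\veps]$, which is small by (i).
\end{proof}

\subsection{The variational formula}

\begin{prop}\label{P:var}
For real $\veps\in\mcB$ we have $\Lambda[\veps]=\max_\nu\big(\langle\rho,\veps\rangle-\langle\rho^{\rm t},I(\nu)\rangle\big)$, and the maximum is attained at the filling \eqref{nu}.
\end{prop}

\begin{proof}
The least non-negative solution of \eqref{BT} is obtained by iteration. The operators $\msA$, $\msB$ and $\mss\,*$ are symmetric, so for $\zeta\ge0$
\[
\langle\rho^{\rm t},\zeta\rangle=\sum_{n\ge0}\big(\msL_\nu^n(\mss*\zeta)\big)^{(1)}_1(0).
\]
In particular $\langle\rho,\veps\rangle=(\msG_\nu\veps)^{(1)}_1(0)$, with absolute convergence.

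By Jensen's inequality, $\log(p\,\ee^X+(1-p)\,\ee^Y)\ge\nu X+(1-\nu)Y-I(\nu)$. Hence $\ell=\ell[\veps]$ satisfies
\[
\ell+\mss*I(\nu)\ge\msL_\nu\ell+\mss*((1-\nu)\veps),
\]
with equality for the filling \eqref{nu}. Iterate this inequality, use $\msL_\nu^n\ell\to0$, and evaluate at $a=m=1$ and $x=0$. We obtain $\Lambda[\veps]+\langle\rho^{\rm t},I(\nu)\rangle\ge\langle\rho,\veps\rangle$, again with equality for \eqref{nu}.
\end{proof}

\end{document}
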